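\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Lb}{\mathsf{L}_\beta}
\newcommand{\Gl}{\mathsf{GL}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sca}{\mathcal{S}}
\newcommand{\bca}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\zero}{\setminus\{0\}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
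\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Short proofs in real geometric invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the Kempf--Ness Theorem and of the Kirwan--Ness Stratification Theorem for linear, possibly non-rational, actions of real reductive Lie groups. The first rests on a lemma about sequences of diagonal matrices. The second is deduced from the first by convexity. We need no invariant functions, no Hessian computation and no {\L}ojasiewicz inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two theorems describe the orbits of a reductive group on a vector space in terms of a norm. That of Kempf and Ness \cite{KN} recognizes the closed orbits as those on which the norm has a minimum. That of Kirwan \cite{Kir} and Ness \cite{Nes} sorts all non-zero vectors into finitely many invariant submanifolds, according to the limit of a gradient flow.

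Both were first proved for complex groups. The real versions are due to Luna \cite{Lun} and Richardson and Slodowy \cite{RS} for closed orbits, and to Heinzner, Schwarz and St\"otzel \cite{HSS} and Lauret \cite{Lau} for the stratification. B\"ohm and Lafuente \cite{BL} found proofs which do not depend on the theory of algebraic groups and which cover non-rational actions. Another analytic approach, following Georgoulas, Robbin and Salamon \cite{GRS}, was developed in \cite{Bil}, \cite{BW}.

The purpose of this note is to prove the two main theorems of \cite{BL}, in the same generality, by shorter and more elementary arguments. Only linear algebra, calculus and the first facts about manifolds and Lie groups are assumed. The references serve to give credit, and no proof depends on them.

Let $V$ be a finite-dimensional Euclidean vector space and $\G\subset\Gl(V)$ a closed subgroup with Lie algebra $\ggo$. As in \cite{BL}, we call $\G$ \emph{real reductive} if
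\begin{equation}\label{eqn_cartan}
 \G=\K\exp(\pg),\qquad\text{where}\quad \K:=\G\cap\Or(V),\quad \pg:=\ggo\cap\Sym(V).
\end{equation}
Such a group is closed under transposition, so $\ggo=\kg\oplus\pg$ with $\kg$ the Lie algebra of $\K$. A vector $w$ is \emph{minimal} if $\nrm{w}\le\nrm{gw}$ for all $g\in\G$. Every closed orbit contains a minimal vector.

\begin{theorem}\label{thm_KN}
Let $\G\subset\Gl(V)$ be real reductive.
\begin{itemize}
\item[(i)] If $w$ is minimal, then $\G w$ is closed, and its minimal vectors form the set $\K w$.
\item[(ii)] For every $v\in V$ there is $\alpha\in\pg$ such that $\exp(t\alpha)v$ converges, as $t\to\infty$, to a vector with closed orbit.
\item[(iii)] For every $v\in V$ there is exactly one closed orbit in $\overline{\G v}$.
\item[(iv)] The null cone $\{v\in V: 0\in\overline{\G v}\}$ is closed.
\end{itemize}
\end{theorem}

The reduction of such statements to diagonal matrices goes back to Richardson, see \cite{Bir}. In \cite{BL} it is carried out by constructing continuous functions which separate closed sets invariant under the diagonal group. We replace this construction by one observation: the usual proof of the abelian Hilbert--Mumford criterion (cf.\ \cite[Lemma 4.1]{BL}) still works if the base point moves in a convergent sequence. In this form the criterion passes to $\G$ by compactness of $\K$, and (ii), (iii) and (iv) become three special cases of it. An argument in a similar spirit was used by Parreau \cite{Par} for spaces of representations.

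To state the second theorem, fix an $\Ad(\K)$-invariant scalar product on $\ggo$ for which $\kg\perp\pg$ and $\ad(A)$ is symmetric for all $A\in\pg$. One example is $\tr(XY^\top)$. We write $\K\cdot\beta$ for the conjugation orbit of $\beta\in\pg$.

\begin{definition}
The \emph{moment map} $\mm:V\zero\to\pg$ and the \emph{energy} $\F:V\zero\to\RR$ are given by
\[
 \la\mm(v),A\ra=\frac{\la Av,v\ra}{\nrm{v}^2}\quad (A\in\pg),\qquad \F(v)=\nrm{\mm(v)}^2.
\]
\end{definition}

Both maps are scale-invariant, and $\mm(kv)=k\,\mm(v)k^{-1}$ for $k\in\K$.

\begin{theorem}\label{thm_strat}
There are a finite set $\bca\subset\pg$ and smooth, embedded, $\G$-invariant submanifolds $\sca_\beta\subset V$, $\beta\in\bca$, such that:
\begin{itemize}
\item[(i)] $V\zero$ is the disjoint union of the $\sca_\beta$.
\item[(ii)] Every non-zero vector in $\overline{\sca_\beta}\setminus\sca_\beta$ lies in some $\sca_{\beta'}$ with $\nrm{\beta'}>\nrm{\beta}$.
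\item[(iii)] $\sca_\beta$ is the set of vectors whose negative gradient flow line for $\F$ converges to a critical point $v_C$ with $\mm(v_C)\in\K\cdot\beta$.
\end{itemize}
\end{theorem}

In \cite{BL} the flow converges by {\L}ojasiewicz's theorem, as in Duistermaat's argument \cite{Ler}, and it is matched with the strata by studying the Hessian of $\F$. Here one estimate does both. Theorem \ref{thm_KN} yields a curve in $\G v$ along which $\F$ approaches its infimum exponentially fast. By convexity, the flow line of $v$ is then within $O(t^{-2}\log^2t)$ of that infimum at time $t$. This identifies the limiting energy and forces the flow line to have finite length. Smoothness of the strata comes from the elementary inequality \eqref{eqn_basic}.

Several ingredients are known. The label $\beta$ is Kempf's optimal direction \cite{Kem}, and its semistability property in Proposition \ref{prop_optimal} goes back to \cite{Kir}, \cite{Nes}, \cite{RR}. The bundle used in Proposition \ref{prop_smooth} is that of \cite{Hes}, \cite{Kir}, \cite{BL}. Lemma \ref{lem_compare} is a special case of a standard estimate for gradient flows of convex functions \cite[Theorem 4.3.2]{AGS}. Convexity was used to identify the limiting energy in \cite{CS}, \cite{GRS} and, closest to our approach, by Hirai and Sakabe \cite{HS}. For Hamiltonian actions, Woodward \cite[Appendix A]{Woo} obtained convergence by deriving a gradient inequality from a local normal form. We have not seen convergence deduced from the Hilbert--Mumford criterion, as is done below.

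Sections \ref{sec_abelian} and \ref{sec_general} contain the proof of Theorem \ref{thm_KN}. Section \ref{sec_optimal} attaches a label to each vector, Section \ref{sec_flow} treats the flow, and Section \ref{sec_strat} concludes the proof of Theorem \ref{thm_strat}. Four standard consequences of \eqref{eqn_cartan} are proved in the two appendices.

\section{The abelian case}\label{sec_abelian}

Fix a maximal abelian subalgebra $\tg\subset\pg$ and an orthonormal basis $e_1,\dots,e_N$ of $V$ diagonalizing it. Define the weights $\omega_i\in\tg$ by $\lambda e_i=\la\lambda,\omega_i\ra e_i$ for all $\lambda\in\tg$.

\begin{lemma}\label{lem_abelian}
Suppose that $v_n\to v$ and $\exp(\lambda_n)v_n\to w$, where $\lambda_n\in\tg$. Then there are $\alpha,\mu\in\tg$ for which the following limits exist and satisfy
\[
 \exp(\mu)\lim_{t\to\infty}\exp(t\alpha)v=\lim_{t\to\infty}\exp(-t\alpha)w.
\]
\end{lemma}

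\begin{proof}
Pass to a subsequence along which each $\la\lambda_n,\omega_i\ra$ converges in $[-\infty,\infty]$. Divide the indices into $I_-$, $I_0$, $I_+$ according to whether the limit is $-\infty$, finite or $+\infty$. The orthogonal projection $\mu_n$ of $\lambda_n$ onto the span of $\{\omega_i:i\in I_0\}$ converges to some $\mu$, because its products with these $\omega_i$ converge. Comparing $i$-th coordinates gives
\[
 \la w,e_i\ra=0\ \text{ on } I_-,\qquad \la w,e_i\ra=e^{\la\mu,\omega_i\ra}\la v,e_i\ra\ \text{ on } I_0,\qquad \la v,e_i\ra=0\ \text{ on } I_+.
\]
Put $\alpha:=\lambda_n-\mu_n$ for one large $n$. Then $\la\alpha,\omega_i\ra$ is negative on $I_-$, zero on $I_0$ and positive on $I_+$. So the two limits are the $I_0$-components of $v$ and of $w$.
\end{proof}

\section{The general case}\label{sec_general}

In this section we prove Theorem \ref{thm_KN}. For $g=k\exp(A)\in\G$, with $k\in\K$ and $A\in\pg$, we write $a(g):=A=\frac12\log(g^\top g)$. The map $a:\G\to\pg$ is smooth and proper.

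\begin{lemma}\label{lem_convex}
If $w$ is minimal, $A\in\pg$ and $Aw\ne0$, then $\nrm{\exp(tA)w}$ is strictly increasing and unbounded on $t\ge0$.
\end{lemma}

\begin{proof}
Its square has derivative zero at $t=0$, and second derivative equal to $4\nrm{\exp(tA)Aw}^2>0$.
\end{proof}

\begin{proposition}[Hilbert--Mumford criterion with moving base point]\label{prop_HM}
Suppose that $v_n\to v$ and $g_nv_n\to w$, where $g_n\in\G$ and $w$ is minimal. Then $\exp(t\alpha)v$ converges to a point of $\G w$ as $t\to\infty$, for some $\alpha\in\pg$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_KTK} we can write $g_n=k_n\exp(\lambda_n)l_n$ with $k_n,l_n\in\K$ and $\lambda_n\in\tg$. We may assume that $k_n\to k$ and $l_n\to l$. Apply Lemma \ref{lem_abelian} to $l_nv_n\to lv$ and $\exp(\lambda_n)l_nv_n\to k^{-1}w$. Since $k^{-1}w$ is minimal and $\exp(-t\alpha)k^{-1}w$ converges, Lemma \ref{lem_convex} shows that this curve is constant. Hence $\exp(t\alpha)lv\to\exp(-\mu)k^{-1}w$, and $l^{-1}\alpha l$ is the required element.
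\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_KN}]
(i) If $k\exp(A)w$ is minimal as well, then it has the same norm as $w$. So $Aw=0$ by Lemma \ref{lem_convex}, and the vector is $kw$. Conversely, $\K w$ consists of minimal vectors.

Now let $u_n\in\G w$ converge to $u$. Among all $g_n\in\G$ with $g_nw=u_n$ choose one for which $A_n:=a(g_n)$ has least norm. Let $\pg_w:=\{X\in\pg:Xw=0\}$. Lemma \ref{lem_gauss}, applied to the curves $g_n\exp(tX)$ with $X\in\pg_w$, gives $A_n\perp\pg_w$. Suppose that along a subsequence $\nrm{A_n}\to\infty$ and $A_n/\nrm{A_n}\to A$. Then $A$ is a unit vector orthogonal to $\pg_w$, so $Aw\neq0$. On the other hand, Lemma \ref{lem_convex} gives for every $t\ge0$
\[
 \nrm{\exp(tA)w}=\lim_n\nrm{\exp(tA_n/\nrm{A_n})w}\le\lim_n\nrm{\exp(A_n)w}=\nrm{u},
\]
which contradicts the same lemma. Thus $(A_n)$ is bounded, $(g_n)$ subconverges in $\G$, and $u\in\G w$.

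(ii) A vector $w$ of least norm in $\overline{\G v}$ is minimal, so $\G w$ is closed by (i). Apply Proposition \ref{prop_HM} with $v_n=v$.

(iii) Existence follows from (ii). Let $w,w'$ be minimal vectors in two closed orbits in $\overline{\G v}$, say $g_nv\to w$ and $g_n'v\to w'$. Proposition \ref{prop_HM}, applied to the vectors $g_nv$ and the elements $g_n'g_n^{-1}$, shows that $\G w'$ meets $\overline{\G w}=\G w$.

(iv) If $v_n\to v$ with all $v_n$ in the null cone, choose $g_n$ with $g_nv_n\to0$. Proposition \ref{prop_HM} with $w=0$ gives $0\in\overline{\G v}$.
\end{proof}

\section{Optimal directions}\label{sec_optimal}

For $\gamma\in\pg$ let $V_\gamma$ be the sum of the eigenspaces of $\gamma$ with eigenvalue at least $\nrm{\gamma}^2$, and set $Z_\gamma:=\K V_\gamma$. This is a closed cone depending only on $\K\cdot\gamma$. By Lemma \ref{lem_parabolic} it is $\G$-invariant.

For $v\in V_\gamma\zero$ we have $\la\mm(v),\gamma\ra\ge\nrm{\gamma}^2$, or equivalently
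\begin{equation}\label{eqn_basic}
 \nrm{\mm(v)-\gamma}^2\le\F(v)-\nrm{\gamma}^2.
\end{equation}
By $\K$-equivariance this implies:

\begin{lemma}\label{lem_lower}
If $v\in Z_\gamma\zero$, then $\F(v)\ge\nrm{\gamma}^2$, and equality forces $\mm(v)\in\K\cdot\gamma$.
\end{lemma}

We next show that for the right $\gamma$ this bound is approached exponentially fast inside the orbit of $v$. The proof applies Theorem \ref{thm_KN} to the centralizer $\G_\beta$ of an element $\beta\in\pg$, twisted by a character. Let $\K_\beta$ and $\pg_\beta$ be the centralizers of $\beta$ in $\K$ and $\pg$. By Lemma \ref{lem_twist},
\[
 \Lb:=\K_\beta\exp\{A-\la A,\beta\ra\Id: A\in\pg_\beta\}
\]
is a real reductive group whose elements are positive multiples of elements of $\G_\beta$.

\begin{proposition}\label{prop_optimal}
For every $v\ne0$ there are $\alpha,\beta\in\pg$, $h\in\G$ and $c,C>0$ such that $v\in V_\beta$ and
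\[
 \F\big(h\exp(-s\alpha)v\big)\le\nrm{\beta}^2+Ce^{-cs}\qquad\text{for all } s\ge0.
\]
\end{proposition}

\begin{proof}
Assume that $\nrm{v}=1$. For $\gamma\in\pg$ let $\ell(\gamma)$ be the least eigenvalue of $\gamma$ whose eigenspace is not orthogonal to $v$. Then
\[
 \ell(\gamma)=\inf_{s>0}\Big(-\tfrac1s\log\nrm{\exp(-s\gamma)v}\Big)\qquad\text{and}\qquad \ell(\gamma)\le\la\mm(v),\gamma\ra.
\]
Hence $\Phi(\gamma):=\ell(\gamma)-\frac12\nrm{\gamma}^2$ is upper semicontinuous and tends to $-\infty$ at infinity. Let $\beta$ be a maximum point of $\Phi$. Differentiating $\Phi(s\beta)=s\ell(\beta)-\frac12s^2\nrm{\beta}^2$ at $s=1$ gives $\ell(\beta)=\nrm{\beta}^2$, so $v\in V_\beta$.

By Theorem \ref{thm_KN}(ii) for $\Lb$, there is $\alpha\in\pg_\beta$ such that
\[
 y(s):=e^{s\la\alpha,\beta\ra}\exp(-s\alpha)v
\]
converges, as $s\to\infty$, to a vector $y$ with closed $\Lb$-orbit. We claim that $y\ne0$. Otherwise $\ell(\alpha)>\la\alpha,\beta\ra$. As $\alpha$ and $\beta$ commute, we have $\ell(\beta+\epsilon\alpha)\ge\ell(\beta)+\epsilon\ell(\alpha)$ for $\epsilon>0$. For small $\epsilon$ this yields the contradiction
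\[
 \Phi(\beta+\epsilon\alpha)-\Phi(\beta)\ge\epsilon\big(\ell(\alpha)-\la\alpha,\beta\ra\big)-\tfrac12\epsilon^2\nrm{\alpha}^2>0.
\]

Let $x\in\Lb y$ be minimal for $\Lb$. It is a positive multiple of $hy$ for some $h\in\G_\beta$, and it lies in $V_\beta$ because $\Lb$ preserves $V_\beta$. Minimality gives
\begin{equation}\label{eqn_minimal}
 \la\mm(x)-\beta,A\ra=0\qquad\text{for all }A\in\pg_\beta.
\end{equation}
Taking $A=\beta$ and using $x\in V_\beta$, we find $\beta x=\nrm{\beta}^2x$. Therefore, for all $X\in\kg$,
\[
 \la[\beta,\mm(x)],X\ra=\la\mm(x),[\beta,X]\ra=\nrm{x}^{-2}\la[\beta,X]x,x\ra=0.
\]
Since $[\beta,\mm(x)]\in\kg$, this means that $\mm(x)\in\pg_\beta$. Now \eqref{eqn_minimal} gives $\mm(x)=\beta$, whence $\F(hy)=\nrm{\beta}^2$.

Finally, $y(s)-y$ is a finite sum of decaying exponentials, $\F$ is smooth near $hy$, and $\F(h\exp(-s\alpha)v)=\F(hy(s))$. The estimate follows.
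\end{proof}

\section{The negative gradient flow}\label{sec_flow}

In this section we show that every flow line converges, and we identify the moment map at its limit. The differential of $\F$ at $v$ is twice that of $u\mapsto\la Bu,u\ra/\nrm{u}^2$ with $B=\mm(v)$ held fixed. Thus
\begin{equation}\label{eqn_grad}
 (\nabla\F)_v=\tfrac{4}{\nrm{v}^2}\big(\mm(v)v-\F(v)v\big).
\end{equation}
This vector is orthogonal to $v$, so the flow preserves spheres and exists for all times. After rescaling the initial vector $v$ and the time by constants, the flow line $v(t)$ satisfies
\[
 \nrm{v(t)}=1,\qquad v'=-\mm(v)v+\F(v)v,\qquad \tfrac{d}{dt}\F(v(t))=-4\nrm{v'(t)}^2.
\]
Let $g(t)$ solve the linear equation $g'=-\mm(v(t))\,g$ with $g(0)=\Id$. Then $g(t)\in\G$, and
\begin{equation}\label{eqn_lift}
 u(t):=g(t)v=\exp\Big(-\int_0^t\F(v(s))\,ds\Big)\,v(t),
\end{equation}
since both sides solve $u'=-\mm(v(t))u$. In particular $v(t)\in\RR_{>0}\,\G v$. Hence if $v\in Z_\gamma$, then $Z_\gamma$ contains the whole flow line and its closure.

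\begin{lemma}[Comparison with a point of the orbit]\label{lem_compare}
For all $h\in\G$ and $T>0$,
\[
 \F(v(T))\le\F(hv)+\nrm{a(h)}^2/T^2.
\]
\end{lemma}

\begin{proof}
Diagonalizing $A\in\pg$ and using the concavity of the logarithm, we get
\begin{equation}\label{eqn_jensen}
 \log\nrm{\exp(A)x}\ge\log\nrm{x}+\la\mm(x),A\ra\qquad(x\ne0).
\end{equation}
Write $q(t):=hg(t)^{-1}=k(t)\exp(A(t))$ with $k(t)\in\K$ and $A(t)\in\pg$. Put $y:=hv$ and $f(t):=\log\nrm{u(t)}-\log\nrm{y}$. Since $\exp(A)u=k^{-1}y$, we can apply \eqref{eqn_jensen} to $(A,u)$ and to $(-A,k^{-1}y)$. This gives
\[
 \la\mm(u),A\ra\le-f\qquad\text{and}\qquad f\ge-\nrm{\mm(y)}\,\nrm{A}.
\]
Consider $P(t):=\frac12\nrm{A(t)}^2+tf(t)$. We have $q^{-1}q'=\mm(u)$, and $f'=-\F(v(t))$ by \eqref{eqn_lift}. So Lemma \ref{lem_gauss} and the first inequality give, for $0\le t\le T$,
\[
 P'(t)=\la\mm(u),A\ra+f+tf'\le-t\,\F(v(t))\le-t\,\F(v(T)).
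\]
Hence $P(T)\le\frac12\nrm{a(h)}^2-\frac12T^2\F(v(T))$. By the second inequality,
\[
 P(T)\ge\tfrac12\nrm{A(T)}^2-T\nrm{\mm(y)}\,\nrm{A(T)}\ge-\tfrac12T^2\F(y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_converge}
The flow line of any $v\ne0$ converges to a critical point $v_C$ of $\F$, and $v\in Z_{\mm(v_C)}$.
\end{proposition}

\begin{proof}
Take $\alpha,\beta,h,c$ from Proposition \ref{prop_optimal}. Below, $C$ denotes various constants. The eigenvalues of $a(g)$ are the logarithms of the singular values of $g$, so $\nrm{a(h\exp(-s\alpha))}\le C(1+s)$. Apply Lemma \ref{lem_compare} to $h\exp(-s\alpha)$ with $s=\frac2c\log T$, and Lemma \ref{lem_lower} to $v(T)\in Z_\beta$. For $T\ge2$ we obtain
\[
 0\le\F(v(T))-\nrm{\beta}^2\le C\,\frac{\log^2T}{T^2}.
\]
By the Cauchy--Schwarz inequality,
\[
 \int_T^{2T}\nrm{v'(t)}\,dt\le\Big(\tfrac T4\big(\F(v(T))-\F(v(2T))\big)\Big)^{1/2}\le C\,\frac{\log T}{\sqrt T}.
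\]
The right-hand side is summable over $T=2,4,8,\dots$, so the flow line has finite length. Its limit $v_C$ is a critical point, lies in $Z_\beta$, and has energy $\nrm{\beta}^2$. By Lemma \ref{lem_lower}, $\mm(v_C)\in\K\cdot\beta$. Thus $v\in Z_\beta=Z_{\mm(v_C)}$.
\end{proof}

\section{Stratification}\label{sec_strat}

We begin with Kirwan's argument \cite{Kir} for the finiteness of the set of labels.

\begin{lemma}\label{lem_finite}
The values of $\mm$ at the critical points of $\F$ form finitely many $\K$-orbits.
\end{lemma}

\begin{proof}
Let $x=\sum x_ie_i$ be a critical point of unit norm. By Lemma \ref{lem_KTK} we may assume that $\beta:=\mm(x)\in\tg$. Pairing with elements of $\tg$ shows that $\beta=\sum x_i^2\omega_i$. By \eqref{eqn_grad}, $\la\beta,\omega_i-\beta\ra=0$ whenever $x_i\ne0$. So $\beta$ is the point nearest to the origin in the affine hull of $\{\omega_i:x_i\ne0\}$, and there are finitely many such hulls.
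\end{proof}

Let $\bca$ consist of one element from each of these orbits. For $\beta\in\bca$, \emph{define} $\sca_\beta$ by condition (iii) of Theorem \ref{thm_strat}. By Proposition \ref{prop_converge} these sets partition $V\zero$, and $\sca_\beta\subset Z_\beta$.

\begin{lemma}\label{lem_strata}
For $\beta\in\bca$ we have
\[
 \sca_\beta=(Z_\beta\zero)\setminus\bigcup_{\beta'\in\bca,\ \nrm{\beta'}>\nrm{\beta}}Z_{\beta'}.
\]
In particular, $\sca_\beta$ is $\G$-invariant and open in $Z_\beta$.
\end{lemma}

\begin{proof}
Let $\beta_1,\beta_2\in\bca$. If $v\in Z_{\beta_1}\cap\sca_{\beta_2}$, then the limit of its flow line lies in $Z_{\beta_1}$ and has moment map in $\K\cdot\beta_2$. So by Lemma \ref{lem_lower},
\begin{equation}\label{eqn_order}
 Z_{\beta_1}\cap\sca_{\beta_2}\neq\emptyset\quad\Longrightarrow\quad\beta_1=\beta_2\ \text{ or }\ \nrm{\beta_1}<\nrm{\beta_2}.
\end{equation}
With $\beta_2=\beta$ this gives the inclusion $\subset$. With $\beta_1=\beta$ it gives $\supset$, since every $v\ne0$ lies in some $\sca_{\beta_2}\subset Z_{\beta_2}$.
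\end{proof}

\begin{proposition}\label{prop_smooth}
Each $\sca_\beta$ is a smooth embedded submanifold of $V$.
\end{proposition}

\begin{proof}
Let $\Q_\beta$ be the group of Lemma \ref{lem_parabolic}, which preserves $V_\beta$, and set
\[
 E:=\{(g\Q_\beta,x)\in\G/\Q_\beta\times V:\ x\in gV_\beta,\ x\ne0\}.
\]
This is a smooth vector bundle over a compact manifold, with its zero section removed. The projection $\pi:E\to V\zero$ is proper, has image $Z_\beta\zero$, and commutes with $\G$ and with scaling. Identifying $\G/\Q_\beta=\K/\K_\beta$ with $\K\cdot\beta$, we regard $E$ as the set of pairs $(\gamma,x)$ with $\gamma\in\K\cdot\beta$ and $x\in V_\gamma\zero$.

Let $U$ be the set of vectors whose $\pi$-fibre is a single point, at which $d\pi$ is injective. It is invariant under $\G$ and scaling. Given $x\in U$, choose an open neighbourhood $O$ of $\pi^{-1}(x)$ on which $\pi$ is an embedding. By properness, $x$ has an open neighbourhood $\Omega$ in $V\zero$ with $\pi^{-1}(\Omega)\subset O$. Then $Z_\beta\cap\Omega$ is a submanifold of dimension $\dim E$ and is contained in $U$. So $U$ is an embedded submanifold which is open in $Z_\beta$. By Lemma \ref{lem_strata} it remains to show that $\sca_\beta\subset U$.

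Let $v\in\sca_\beta$, with limit $v_C\in Z_\beta$. As $\F(v_C)=\nrm{\beta}^2$, inequality \eqref{eqn_basic} shows that the fibre over $v_C$ is the single point $(\mm(v_C),v_C)$. Let $(\gamma(s),x(s))$ be a smooth curve in $E$ passing through this point at $s=0$, with $x'(0)=0$. Then $x(s)=v_C+O(s^2)$. Since $v_C$ is critical, $\F(x(s))-\nrm{\beta}^2=O(s^4)$, and \eqref{eqn_basic} gives
\[
 \gamma(s)=\mm(x(s))+O(s^2)=\mm(v_C)+O(s^2).
\]
Thus $\gamma'(0)=0$, which proves that $v_C\in U$. The flow line of $v$ runs in $Z_\beta$, so it eventually enters $U$. As it lies in $\RR_{>0}\,\G v$, we conclude that $v\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_strat}]
The finitely many sets $\sca_\beta$ are $\G$-invariant submanifolds by Lemma \ref{lem_strata} and Proposition \ref{prop_smooth}. Part (iii) is their definition, and (i) was noted above. Part (ii) follows from $\overline{\sca_\beta}\subset Z_\beta$ and \eqref{eqn_order}.
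\end{proof}

\appendix

\section{The Cartan decomposition}\label{app_cartan}

The first lemma is classical, and so is its proof, see \cite{Hel}.

\begin{lemma}\label{lem_KTK}
Every $\K$-orbit in $\pg$ meets $\tg$. Consequently $\G=\K\exp(\tg)\K$.
\end{lemma}

\begin{proof}
Choose $H\in\tg$ with $\la H,\omega_i\ra\ne\la H,\omega_j\ra$ whenever $\omega_i\ne\omega_j$. An element of $\pg$ commuting with $H$ commutes with all of $\tg$, and so lies in $\tg$ by maximality. Let $B$ maximize $\la\,\cdot\,,H\ra$ on the given orbit. Then $0=\la[B,X],H\ra=\la X,[B,H]\ra$ for all $X\in\kg$. Since $[B,H]\in\kg$, it vanishes, and $B\in\tg$.
\end{proof}

The second is a form of the Gauss lemma for $\G/\K$.

\begin{lemma}\label{lem_gauss}
Let $g(t)$ be a smooth curve in $\G$ and $A(t):=a(g(t))$. If $B\in\pg$ commutes with $A(t_0)$, then $\la A',B\ra=\la g^{-1}g',B\ra$ at $t_0$. In particular,
\[
 \tfrac{d}{dt}\,\tfrac12\nrm{A}^2=\la g^{-1}g',A\ra.
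\]
\end{lemma}

\begin{proof}
Differentiating $g=k\exp(A)$ gives
\[
 g^{-1}g'=e^{-\ad A}(k^{-1}k')+\int_0^1e^{-s\ad A}(A')\,ds.
\]
Pair this with $B$. The maps $e^{-s\ad A}$ are symmetric and fix $B$, and $k^{-1}k'\in\kg$ is orthogonal to $B$.
\end{proof}

\section{Two groups attached to an element of $\pg$}\label{app_groups}

Fix $\beta\in\pg$, and recall the notation $\G_\beta$, $\K_\beta$, $\pg_\beta$, $\Lb$ from Section \ref{sec_optimal}.

\begin{lemma}\label{lem_twist}
The map $\chi(g):=e^{\la a(g),\beta\ra}$ is a homomorphism $\G_\beta\to\RR_{>0}$, and $\Lb=\{\chi(g)^{-1}g:g\in\G_\beta\}$. This group is real reductive, and the symmetric part of its Lie algebra is $\tilde\pg:=\{A-\la A,\beta\ra\Id:A\in\pg_\beta\}$.
\end{lemma}

\begin{proof}
If $g\in\G$ commutes with $\beta$, then so do $g^\top$ and $a(g)$. Hence $\G_\beta=\K_\beta\exp(\pg_\beta)$, which gives the formula for $\Lb$. Let $g\in\G_\beta$, $k\in\K_\beta$ and $A\in\pg_\beta$. From $a(gk)=k^{-1}a(g)k$ we get $\chi(gk)=\chi(g)$. By Lemma \ref{lem_gauss} with $B=\beta$, the derivative of $\log\chi(gk\exp(tA))$ is the constant $\la A,\beta\ra$. Therefore $\chi(gk\exp(A))=\chi(g)\chi(k\exp(A))$. So $\chi$ is a homomorphism and $\Lb$ is a group.

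The polar decomposition $\Or(V)\times\Sym(V)\to\Gl(V)$ is a homeomorphism which maps the closed set $\K_\beta\times\tilde\pg$ onto $\Lb$. Thus $\Lb$ is closed, it meets $\Or(V)$ in $\K_\beta$, and its Lie algebra meets $\Sym(V)$ in $\tilde\pg$.
\end{proof}

\begin{lemma}\label{lem_parabolic}
Let $\Q_\beta$ be the closed subgroup of $\G$ which preserves, for each $r\in\RR$, the sum of the eigenspaces of $\beta$ with eigenvalue at least $r$. Then $\G=\K\Q_\beta$ and $\K\cap\Q_\beta=\K_\beta$. In particular $\G V_\beta=\K V_\beta$.
\end{lemma}

\begin{proof}
The symmetric map $\ad(\beta)$ is diagonalizable on $\ggo$. If $[\beta,X]=cX$, then $X$ raises the eigenvalues of $\beta$ by $c$. So for $c\ge0$ it lies in the Lie algebra $\qg$ of $\Q_\beta$. For $c<0$ we have $X^\top\in\qg$, and $X=(X-X^\top)+X^\top\in\kg+\qg$. Hence $\ggo=\kg+\qg$, and the $\K$-orbit of the base point $o\in\G/\Q_\beta$ is open. Being compact, it is also closed, so it contains the connected set $\exp(\pg)o$. By \eqref{eqn_cartan} it is all of $\G/\Q_\beta$. Finally, an orthogonal map preserves all the sums in the statement exactly when it preserves each eigenspace of $\beta$.
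\end{proof}

\end{document}
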